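# Elementary Proofs of Two Theorems on the Circuit Diameter Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Borgwardt, Stephen and Yusun relates the circuit analogues of the Hirsch, $d$-step and non-revisiting conjectures. They also show that $4$-dimensional polyhedra with $8$ facets have circuit diameter at most $4$. We prove both theorems in full, starting from the definitions.

For the first, a short limit argument replaces their perturbation analysis. Their proof also assumes that a small change of the right-hand side makes any polyhedron $\mathcal C$-simple. We show that this is false, and avoid it by adding one dimension. For the second, an argument about polygons with at most six edges replaces both the classification of $3$-spheres and the width theorem for prismatoids.

## 1 Introduction

Hirsch asked whether any two vertices of a $d$-dimensional polyhedron with $f$ facets are joined by a path of at most $f-d$ edges. Klee and Walkup [KW] proved this equivalent to the $d$-step and non-revisiting conjectures, and found an unbounded counterexample with $d=4$ and $f=8$. Santos [S] later found a bounded one.

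Borgwardt, Finhold and Hemmecke [BFH] proposed the same bound for walks along circuits. To our knowledge this is still open. Natura [N] has proved a bound of $O(m^2\log m)$, where $m=f-d$, and several non-Hirsch examples are known to admit short circuit walks [SY, BBB]. We return to the paper of Borgwardt, Stephen and Yusun [BSY], which develops the Klee–Walkup theory for circuits.

### 1.1 Circuit walks

Consider a system $Az\ge b$, where $A\in\mathbb R^{f\times d}$ has rank $d$ and rows $a_i$. A *circuit* is a nonzero vector $g$ orthogonal to $d-1$ linearly independent rows. Equivalently, $Ag$ has minimal nonempty support.

A move from $z$ to $z'$ *enters* row $i$ if that row is tight at $z'$ but not at $z$. A *circuit walk* is a sequence of feasible points $z_0,\dots,z_k$ with $z_j=z_{j-1}+\alpha_jg_j$, where $g_j$ is a circuit, $\alpha_j>0$, and every step enters some row. The last condition says exactly that the steps have maximal length. If step $j$ enters row $i$, then

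$$a_ig_j<0\qquad\text{and}\qquad \alpha_j=\frac{b_i-a_iz_{j-1}}{a_ig_j}. \tag{$*$}$$

A step is *fresh* if it enters a row that was tight at no earlier point. A walk is *non-revisiting* if all its steps are fresh, and *simple* if each step enters exactly one row. The *non-revisiting property* asks for a non-revisiting circuit walk from every vertex to every other.

For a polyhedron, these terms refer to its irredundant description in its affine hull. Auxiliary systems may have redundant rows, which can only add circuits. As in [BSY], a polyhedron is *$\mathcal C$-simple* if all shortest circuit walks between its vertices are simple. Its *circuit diameter* is the greatest length of such a shortest walk. We write $\Delta_{\mathcal C}(f,d)$ for the largest circuit diameter of a $d$-dimensional polyhedron with $f$ facets, bounded or not.

If $S$ is obtained from $P$ by fixing the values of some slacks $a_iz-b_i$, then circuit walks of $S$ are circuit walks of $P$. Indeed, the affine hull and the facets of $S$ are cut out by rows of $A$, so each circuit of $S$ spans a line defined by equations $a_ig=0$. Steps that are maximal in $S$ are maximal in $P$. In particular, this applies to faces.

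### 1.2 Contributions

We prove the following two results of [BSY].

**Theorem 1.** *The statements*

1. *every $\mathcal C$-simple polyhedron has the non-revisiting property;*
2. *for all $d$, every $\mathcal C$-simple $d$-dimensional polyhedron with $2d$ facets has the non-revisiting property;*
3. *$\Delta_{\mathcal C}(f,d)\le f-d$ for all $f\ge d$;*
4. *$\Delta_{\mathcal C}(2d,d)\le d$ for all $d$*

*satisfy $(2)\Leftrightarrow(1)\Rightarrow(3)\Leftrightarrow(4)$.*

**Theorem 2 (Circuit 4-step).** $\Delta_{\mathcal C}(8,4)=4$.

The proof of Theorem 1 in [BSY] follows all short walks through a perturbation of $b$, and then takes a product with an orthant. We keep these two ideas, but take the limit of a single sequence of walks. The perturbation and product lemmas then need a paragraph each (Lemmas 1 and 6). We also treat the case $f<2d$, which the orthant does not cover.

This would be the whole proof if $\mathcal C$-simple right-hand sides were dense, as asserted in [BSY]. Section 2.1 shows that they are not. Sections 2.2 and 2.3 close this gap, and so are additional to the original argument rather than a shortening of it. We know of no earlier complete proof of $(1)\Rightarrow(3)$.

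Theorem 2 has two proofs in [BSY], and we know of no others. One uses the classification of simplicial $3$-spheres with nine vertices [ABS]. The other uses the theorem that $4$-prismatoids have width at most four [SST]. Our proof uses neither, and needs no perturbation and no known case of the Hirsch bound.

The paper contains:

- a reduction from bounded systems to $\mathcal C$-simple polyhedra *(Section 2)*;
- the proof of Theorem 1 *(Section 3)*;
- the proof of Theorem 2, which can be read independently *(Section 4)*;
- some remaining questions *(Section 5)*.

## 2 $\mathcal C$-Simplicity and Genericity

### 2.1 Perturbing the right-hand side

**Lemma 1.** *Suppose that $Az\ge b'$ has the non-revisiting property for a dense set of vectors $b'$. Let $u,v$ be vertices of $Az\ge b$, for any $b$, and let $B$ be a set of $d$ independent rows tight at $u$. Then there are a circuit walk from $u$ to $v$ and distinct rows $i_1,\dots,i_k\notin B$ such that the walk has $k$ steps and step $j$ enters row $i_j$.*

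*Proof.* Choose $b'$ in the dense set by lowering the entries of $b$ in $B$ by amounts in $(0,\eta^2)$, and the others by amounts in $(\eta,2\eta)$. For small $\eta$, the rows $B$ define a vertex $u'$ of the enlarged polyhedron. Fix a linear function whose unique minimizer over $Az\ge b$ is $v$. Take a non-revisiting walk from $u'$ to a vertex minimizing this function over $Az\ge b'$.

Along some sequence $\eta\to0$, these walks use the same circuits $g_j$ and enter the same new rows $i_j$. By $(*)$, their points converge to feasible points $z_0=u,\dots,z_k$. The objective value of $z_k$ is at most that of $v$, so $z_k=v$. Since $a_{i_j}g_j<0$, each step of positive limiting length still enters $i_j$. Delete the other steps. ∎

We cannot take the dense set to consist of $\mathcal C$-simple polyhedra.

**Example.** Consider the polyhedron in $\mathbb R^4$ given by $x,y,s,t\ge0$ and

$$t,\ \ x-2y,\ \ y-2x\ \le\ 1+s,\qquad\quad 3x-y,\ \ 3y-x\ \le\ 8+s .$$

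The last step of the circuit walk

$$u=(4,4,0,0)\to(4,0,4,4)\to(0,0,4,4)\to(0,0,0,0)=v$$

enters two facets. A simple walk from $u$ to $v$ of length at most two could enter only the rows $x\ge0$ and $y\ge0$. It would therefore stay in the face $s=t=0$, the hexagon with vertices $(0,0),(1,0),(3,1),(4,4),(1,3),(0,1)$. Its first step would need a slope in $[3/4,4/3]$, but the circuits in this plane have slopes $0,\frac13,\frac12,2,3,\infty$. So some shortest walk from $u$ to $v$ is not simple.

The argument survives every small change of the right-hand side. Along the same three directions, the slacks of the rows $s\ge0$ and $t\ge0$ remain equal, and the interval of slopes changes only slightly.

### 2.2 A $\mathcal C$-simple extension

Let $K$ be the field generated by the entries of $A$. Call the right-hand side $b$ *generic* if its entries are algebraically independent over $K$. Call a polyhedron *generic* if, in suitable affine coordinates, all entries of $A$ and $b$ are algebraically independent over $\mathbb Q$. Any $d$ of its rows are then linearly independent. We scale circuits to lie in $K^d$.

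**Lemma 2.** *Let $b$ be generic. In a circuit walk starting at a vertex, a fresh step $j$ enters exactly one row, and $\alpha_j$ is not a $K$-linear combination of $\alpha_1,\dots,\alpha_{j-1}$.*

*Proof.* Let $L$ be the field generated over $K$ by the right-hand sides of all rows tight at one of $z_0,\dots,z_{j-1}$. By $(*)$ and induction, $L$ contains $\alpha_1,\dots,\alpha_{j-1}$ and the coordinates of $z_{j-1}$. Let step $j$ enter the new row $i$. For every $l\ne i$ we have $b_i\notin L(b_l)$, and hence $\alpha_j\notin L(b_l)$ by $(*)$. Both claims follow. ∎

Let $\delta(u,v)$ be the number of facets that contain $v$ but not $u$.

**Lemma 3.** *In a generic polyhedron, every circuit walk from a vertex $u$ to a vertex $v$ with at most $\delta(u,v)+1$ steps is simple.*

*Proof.* For each facet containing $v$ but not $u$, the first step to enter it is fresh, and so enters nothing else. This accounts for all steps but at most one.

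Suppose the remaining step, number $r+1$, has direction $h$ and enters two rows $i$ and $l$. It is not fresh. Let $z_p$ and $z_q$ be the last earlier points at which $i$ and $l$, respectively, were tight. We may assume $q\le p<r$. Computing $\alpha_{r+1}$ from each of the two rows gives

$$\sum_{j=p+1}^{r}\alpha_j\frac{a_ig_j}{a_ih}=\sum_{j=q+1}^{r}\alpha_j\frac{a_lg_j}{a_lh}.$$

The first $r$ steps are fresh, so Lemma 2 lets us compare the coefficients of $\alpha_{p+1}$. With $g=g_{p+1}$, we obtain

$$(a_ig)(a_lh)=(a_lg)(a_ih).$$

Since $a_ig>0$ and $a_ih,\,a_lh<0$, all four factors are nonzero. Thus $g$ and $h$ are determined, up to scaling, by rows other than $i$ and $l$. By genericity, the equation is an identity in the entries of $a_i$ and $a_l$, which forces $g$ and $h$ to be parallel.

Hence $h$ is a negative multiple of $g$. Step $r+1$ therefore moves away from the facet through $v$ that was entered at step $p+1$. No later step enters that facet, so the walk cannot end at $v$, a contradiction. ∎

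One extra dimension makes all shortest walks this short.

**Lemma 4.** *If statement (1) holds, then every generic polyhedron has the non-revisiting property.*

*Proof.* Let $P=\{z:Az\ge b\}$ be generic and irredundantly described. No point satisfies $d+1$ rows with equality. For right-hand sides in a small ball around $b$, this remains true and the feasible bases do not change. Choose $c$ in this ball with entries algebraically independent over $K(b)$, and put

$$Q=\{(z,t):Az\ge b+tc,\ t\ge0\}.$$

This description is irredundant, and $P$ is the facet $t=0$.

The polyhedron $Q$ is generic. To see this, make an affine change of coordinates whose coefficients are further independent transcendentals. Every system of this size with nonzero last row can be brought to the displayed form, so the resulting coefficients satisfy no nonzero polynomial relation over $\mathbb Q$.

The section of $Q$ at height $t$ is a dilate of the polyhedron with right-hand side $(b+tc)/(1+t)$, which lies in the ball. Consequently all vertices of $Q$ lie in $P$. Moreover, the set $V$ of the $d$ rows of $A$ tight at a vertex $v$ of $P$ defines an unbounded edge of $Q$. Its direction $\rho$ strictly increases every slack outside $V$, since any $d+1$ rows of $Q$ are independent.

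For $i\in V$, choose a direction $e_i$ that decreases slack $i$ and fixes the other slacks in $V$. Let $\lambda_i$ be the least real number for which $e_i+\lambda_i\rho$ decreases no slack outside $V$. This vector fixes $d-1$ slacks in $V$ and at least one more, so it is a circuit of $Q$. It decreases only slack $i$.

Starting at a vertex $u$, use these circuits to bring the positive slacks in $V$ to zero, one at a time. After $\delta(u,v)$ steps we are on the unbounded edge at $v$, and at most one more step reaches $v$. By Lemma 3, $Q$ is $\mathcal C$-simple.

Now (1) gives a non-revisiting walk in $Q$ between any two vertices. By Lemma 2 it never enters the row $t\ge0$. That row is tight at the end, so it is tight throughout. Each direction is therefore of the form $(g,0)$, with $g$ orthogonal to $d-1$ rows of $A$. So the walk is a non-revisiting circuit walk of $P$. ∎

The construction of $Q$ is a perturbed homogenization. Walks that collect the facets of the target one at a time also appear in [BBB].

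### 2.3 Perturbing the matrix

Perturbing $A$ can create circuits far from all the old ones. We prevent this by using distinct powers of $\varepsilon$, as in symbolic perturbation [EM].

**Lemma 5.** *If every generic polytope has the non-revisiting property, then so does every bounded system $Az\ge b$ with generic $b$.*

*Proof.* Put $w_{ii}=0$, and let the $w_{il}$ with $i\ne l$ be distinct powers of two. For each $\varepsilon>0$, choose an $f\times f$ matrix $T$ with entries algebraically independent over $K(b)$, in such a way that $T_{il}/\varepsilon^{w_{il}}\to1$ as $\varepsilon\to0$. Then $TA\to A$. The map $T\mapsto TA$ is onto $\mathbb R^{f\times d}$, so $P_\varepsilon=\{z:TAz\ge b\}$ is generic.

A circuit of $TA$ is a multiple of the generalized cross product of a set $S$ of $d-1$ rows. By multilinearity, this product is a sum over maps $\varphi:S\to\{1,\dots,f\}$. The term for $\varphi$ is the cross product of the rows $a_{\varphi(i)}$, multiplied by $\prod_{i\in S}T_{i\varphi(i)}$. These coefficients have pairwise distinct orders in $\varepsilon$, so one nonzero term dominates. Thus the line spanned by the circuit converges to a line spanned by a circuit of $A$.

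Let $u,v$ be vertices of $Az\ge b$. Each has exactly $d$ tight rows, and for small $\varepsilon$ these rows define vertices $u_\varepsilon\to u$ and $v_\varepsilon\to v$ of $P_\varepsilon$. The $P_\varepsilon$ are uniformly bounded for small $\varepsilon$, since otherwise a limit of normalized points would give $g\ne0$ with $Ag\ge0$.

Take non-revisiting walks from $u_\varepsilon$ to $v_\varepsilon$. Along a subsequence, they enter the same new rows $i_1,\dots,i_k$, their directions come from the same sets $S$, and their points converge to feasible points $z_0=u,\dots,z_k=v$. Row $i_j$ is tight at $z_j$, and $z_j-z_{j-1}$ is a multiple of a circuit of $A$.

Suppose inductively that $z_0,\dots,z_{j-1}$ have coordinates in the field generated over $K$ by the right-hand sides of the rows tight at $u$ and of $i_1,\dots,i_{j-1}$. This field does not contain $b_{i_j}$, so row $i_j$ is tight at none of these points. Hence step $j$ is a fresh circuit step, and $(*)$ continues the induction. ∎

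## 3 The Conjectures

**Lemma 6.** *The circuit walks of $P\times P'$ are the interleavings of circuit walks of $P$ and $P'$. Non-revisiting walks project to non-revisiting walks, and products of $\mathcal C$-simple polyhedra are $\mathcal C$-simple.*

*Proof.* The common kernel of a set of rows of $P\times P'$ is a product of two subspaces. It is a line exactly when one subspace is a line and the other is zero. So each step is a circuit step in one factor, and enters only facets of that factor. In particular, a shortest walk interleaves two shortest walks. ∎

**Proof of Theorem 1.** The implications $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)$ are specializations.

$(2)\Rightarrow(1)$. The quantity $f-2d$ is additive under products. It equals $-1$ for a ray and $1$ for a pentagon. A ray is trivially $\mathcal C$-simple. A generic pentagon is $\mathcal C$-simple by Lemma 3, since its vertices are at most two edges apart. Multiply a given $\mathcal C$-simple polyhedron by rays or generic pentagons until $f=2d$. Apply (2), and project the walks using Lemma 6.

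$(4)\Rightarrow(3)$. Given two vertices, let $G$ be the smallest face containing both, of dimension $d'$ and with $f'$ facets. Then $f'-d'\le f-d$. No facet of $G$ contains both vertices, so $f'\ge2d'$. The product $G\times[0,\infty)^{f'-2d'}$ has dimension $f'-d'$ and twice that many facets. By (4) and Lemma 6, the vertices are joined in $G$ by a circuit walk of length at most $f'-d'$.

$(1)\Rightarrow(3)$. Let $u,v$ be vertices of $P=\{z:Az\ge b\}$, described irredundantly. Let $U$ and $V$ be sets of $d$ independent rows tight at $u$ and $v$, respectively. As in [BSY], we make $P$ bounded using inequalities through $u$ opposite to those in $V$. Extra variables $y\in\mathbb R^d$ make these inequalities independent of $U$:

$$Az\ge b,\qquad y\ge A_Vz,\qquad y\ge A_Vu,\qquad y\le A_Vu .$$

The recession cone of this system is $\{0\}$, so it is bounded for every right-hand side. By Lemmas 4 and 5, it has the non-revisiting property for all generic right-hand sides, and these are dense.

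Apply Lemma 1 to the vertices $(u,A_Vu)$ and $(v,A_Vu)$, taking for $B$ the rows $U$ together with the rows $y\ge A_Vz$. The last two groups of inequalities are always tight, so they are never entered. Thus the distinct rows $i_1,\dots,i_k$ are rows of $A$ outside $U$. It follows that $k\le f-d$ and that every step is maximal in $P$.

Finally, each direction has the form $(g,0)$ and is orthogonal to $2d-1$ independent rows. The $z$-parts of these rows have rank at least $d-1$, and each is zero or, up to sign, a row of $A$. So $g$ is a circuit of $P$. ∎

The same proof applies if "non-revisiting" is taken to mean that no facet is ever re-entered. Such walks have only fresh steps, and the property is preserved by projection to a factor.

## 4 The Circuit 4-step Conjecture

As in Klee and Walkup's treatment of the bounded case [KW], we look for a $2$-face containing neighbors of both endpoints. Stephen and Yusun [SY] found a circuit shortcut across an unbounded hexagonal face of the Klee–Walkup polyhedron. We use a simpler shortcut of this kind, both in faces and in sections parallel to them.

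### 4.1 Dimensions two and three

Polygons here may be unbounded.

**Lemma 7.** *In a polygon, a vertex on an unbounded edge can be reached from any point in at most two circuit steps. The circuit diameter is at most $2$ if there are at most five edges, and at most $3$ if there are six.*

*Proof.* Put the vertex at the origin, with its edges along the nonnegative axes and the unbounded edge along the first axis. Then $(p,q)\to(p,0)\to(0,0)$ is a circuit walk, once steps of length zero are deleted.

In a bounded $n$-gon, any two vertices are at most $\lfloor n/2\rfloor$ edges apart. In an unbounded one, the vertices form a path with $n-2$ edges. A target is either an end of this path, where the first claim applies, or is within $n-3$ edges of every vertex. ∎

**Lemma 8.** *A $3$-dimensional polyhedron with at most seven facets has circuit diameter at most $4$.*

*Proof.* Let $u\ne v$ be vertices. Every facet has at most six edges. If $u$ or a neighbor of $u$ shares a facet with $v$, then Lemma 7 gives a walk of length at most $1+3$.

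Otherwise, each neighbor of $u$ lies on a facet containing neither $u$ nor $v$. There is then exactly one such facet $H$, and $u$ and $v$ lie on three facets each.

A vertex on two facets through $v$ is within one edge of $v$. We claim that every other vertex $w$ is within two edges of $u$. This is clear if $w$ lies on two facets through $u$. If not, then $w\in F\cap H$ for some facet $F$ through $u$. The polygon $F$ has at least two vertices, so it contains a neighbor of $u$. That neighbor also lies in $F\cap H$, a face of dimension at most one, which proves the claim.

The graph is connected, so some edge joins the two classes of vertices. This gives a path of length at most $2+1+1$. ∎

### 4.2 Dimension four

**Proof of Theorem 2.** The circuits of the unit $4$-cube are the coordinate directions, so its circuit diameter is $4$.

For the upper bound, let $u,v$ be vertices of a $4$-dimensional polyhedron $P$ with eight facets. If they share a facet, apply Lemma 8. Otherwise each lies on exactly four facets. Let $x_1,\dots,x_4$ be the slacks that vanish at $v$, and $y_1,\dots,y_4$ those that vanish at $u$. We use the $x_i$ as coordinates.

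Choose a neighbor $u'$ of $u$, and number the slacks so that

$$x_1=y_2=y_3=y_4=0\quad\text{at }u'.$$

Consider the three edges at $v$ in the facet $x_1=0$.

*Case 1: one of them is unbounded.* Say it is the nonnegative $x_4$-axis. Let $S$ be the section of $P$ by the plane $x_1=0$, $x_4=x_4(u')$. Both $u'$ and the point $v'$ where this plane meets the axis are vertices of $S$.

At most three edges of $S$ come from $x_2,x_3,y_1$. Every other edge comes from $y_2$, $y_3$ or $y_4$ and so contains $u'$, and there are at most two such edges. Hence $S$ is a polygon with at most five edges, or has dimension at most one. We go from $u$ to $u'$ in one step, to $v'$ in at most two more by Lemma 7, and then along the axis to $v$.

*Case 2: all three are bounded.* If all three end on $y_1=0$, then the facet $x_1=0$ is the tetrahedron they span, and $u'$ is adjacent to $v$. Otherwise one of them ends at a vertex $v'$ where, say, $y_2=0$. Both $u'$ and $v'$ lie in the face

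$$F=P\cap\{x_1=y_2=0\},$$

which has dimension at most two. By Lemma 7, there is a walk of length at most $1+2+1$ unless $F$ has six edges.

In that case each of the six remaining facets cuts out one edge of $F$. Label these edges $x$ or $y$ accordingly, so that each letter occurs three times. A corner $yy$ lies on three facets through $u$, and so is a neighbor of $u$. Likewise, a corner $xx$ is a neighbor of $v$. Both kinds occur, at $u'$ and $v'$. It suffices to get from some corner $yy$ to some corner $xx$ in two steps.

Take a shortest boundary path from a corner $yy$ to a corner $xx$. Its labels alternate. Including the extra edge at each end, it therefore reads

$$y\,(yx)\,x\qquad\text{or}\qquad y\,(yxyx)\,x .$$

The first path has two edges. The second word uses all six edges of $F$. If $F$ were bounded, its first and last edges would meet and form a shorter path. So $F$ is unbounded, the corner $xx$ lies on an unbounded edge, and Lemma 7 gives the two steps. ∎

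## 5 Discussion

After Lemma 4, the proof of $(1)\Rightarrow(3)$ uses only bounded generic polyhedra. Thus the non-revisiting property for generic polytopes would give the bound $f-d$ for all polyhedra, including unbounded ones. A related result in [BSY] derives the bound $f-1$ from the non-revisiting property for $\mathcal C$-simple polytopes. The hypotheses differ, and we do not reprove that result.

The example in Section 2.1 refutes the density of $\mathcal C$-simple right-hand sides. It does not decide whether $\Delta_{\mathcal C}(f,d)$ is always attained by a $\mathcal C$-simple polyhedron, as stated in [BSY]. Neither of our proofs needs this. We also leave open whether (3) implies (1).
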